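\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\lk}{\langle\boldsymbol{\lambda},\mathbf{k}\rangle}
\newcommand{\js}{\langle s\rangle}
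\newcommand{\db}{\bar\partial}

\title[Poisson-Newton formulas for arbitrary growth]{Poisson-Newton formulas for Dirichlet series of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Poisson-Newton formula of Mu\~noz and P\'erez Marco holds for a meromorphic Dirichlet series $f$, assuming neither finite order nor absolute convergence. With smooth summation over the divisor, it holds on $[\tau,\infty)$ if and only if $\log|f|/(1+e^{-\tau\Re s})$ is a tempered distribution. We also characterize absolute convergence of the sum. For every $f$, the formula holds once the values $0$ and $\infty$ are replaced by two values outside a polar set, and the exceptional sets that occur are exactly the polar $G_\delta$ sets. As an application, the trace formula conjectured by Dyatlov and Zworski fails, with absolute or smooth summation, for a generic smooth time change of any Anosov flow.
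\end{abstract}

\maketitle

\section{Introduction}

The zeros of $1-e^{-s}$ are the points $2\pi i n$, and by the classical Poisson formula the exponentials $e^{2\pi i nt}$ add up to Dirac masses at the integers. V. Mu\~noz and R. P\'erez Marco \cite{MP1,MP2} showed that the same happens for general Dirichlet series. Let
$$
f(s)=1+\sum_{n\geq 1}a_ne^{-\lambda_ns}\ ,\qquad -\log f(s)=\sum_\bk b_\bk\, e^{-\lk s}\ .
$$
If $f$ converges absolutely in a half plane and extends to a meromorphic function \emph{of finite order}, with divisor $\sum n_\rho\,\rho$, then the \emph{Poisson-Newton formula}
\begin{equation}\label{eqn:PN}
\sum_\rho n_\rho e^{\rho t}=\sum_\bk \lk\, b_\bk\,\delta_{\lk}
\end{equation}
holds as an identity of distributions in $\RR_+^*$. Their main theorem extends it to $\RR$ by adding explicit terms supported at $0$.

Finite order enters their proof through the Hadamard factorization, and it cannot simply be dropped. The series $\exp(e^{-s})$ has no zeros or poles, while the right side of (\ref{eqn:PN}) is $-\delta_1$. In fact, by a theorem of J. Andersson \cite{An}, the divisor of an ordinary Dirichlet series can be prescribed in a left half plane. The purpose of this article is to find the exact range of validity of (\ref{eqn:PN}), and to see what remains true for all $f$.

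\medskip

We sum the left side of (\ref{eqn:PN}) with a smooth cutoff $\chi(\rho/R)$ and let $R\to\infty$. This gives the usual sum when the series converges absolutely on test functions. Our main result (Theorem \ref{thm:main}) says that, for $\tau\geq0$, the formula holds for all cutoffs and all test functions supported in $[\tau,\infty)$ \emph{if and only if}
$$
\frac{\log|f(s)|}{1+e^{-\tau\Re s}}\quad\text{is a tempered distribution on }\CC\ .
$$
It is enough that the Dirichlet series converges at one point. The full formula on $\RR$ holds if and only if $\log |f|$ itself is tempered (Theorem \ref{thm:full}). The formula holds with an absolutely convergent sum if and only if the same condition is satisfied by $|f'|^2/(1+|f|^2)^2$ in place of $\log|f|$ (Theorem \ref{thm:abs}). For entire $f$ both conditions become
$$
\log|f(s)|\leq C(1+|s|)^N(1+e^{-\tau\Re s})\ .
$$
Finite order is precisely the case of absolute convergence with $\tau=0$.

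\medskip

The first criterion does not restrict the number of zeros and poles. It only restricts how close $f$ stays to the values $0$ and $\infty$, and this can be cured by changing the values. For \emph{every} meromorphic Dirichlet series, and all $\alpha\neq\beta$ outside a set of logarithmic capacity zero, we obtain
$$
\sum_{f(\rho)=\alpha}e^{\rho t}-\sum_{f(\rho)=\beta}e^{\rho t}
=\sum_\bk\lk\, b_\bk\left(\frac1{(1-\alpha)^{\|\bk\|}}-\frac1{(1-\beta)^{\|\bk\|}}\right)\delta_{\lk}\ ,
$$
and no correction at $0$ is needed (Theorem \ref{thm:values}). The exceptional set cannot be reduced: every polar $G_\delta$ set not containing $1=f(+\infty)$ is the exceptional set of some ordinary Dirichlet series (Theorem \ref{thm:inverse}). The models for these statements are the classical theorem that Valiron deficient values have capacity zero \cite{N}, its converse for $F_\sigma$ sets by W.K. Hayman \cite{Ha}, and J. Deny's description of the infinities of a potential \cite{De}. For explicit formulas over the $\alpha$-points of the Riemann zeta function, see \cite{BG}.

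\medskip

The closest earlier work comes from dynamics. For the dynamical determinant of a $C^\infty$ Anosov flow, (\ref{eqn:PN}) is a trace formula proposed by S. Dyatlov and M. Zworski \cite{DZ}, and stated as their conjecture in \cite{J1}. L. Jin and M. Zworski \cite{JZ} proved a local version. M. J\'ez\'equel \cite{J2} proved the formula for a class of ultradifferentiable flows, by operator methods that do not go through finite order, and gave a Hadamard-like factorization for their determinants. He also showed that finite order of the determinant is equivalent to the trace formula together with a finite convergence exponent \cite[Proposition 1.5]{J2}. For power series he had shown that the Newton relations of large exponent hold with absolute convergence exactly for entire functions of finite order \cite[Theorem 2.4]{J1}. These two results are the predecessors of Theorem \ref{thm:abs}. Related summation formulas, for divisors in a strip, are studied by S. Favorov \cite{F} and G. Vedana \cite{V}.

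The counterexamples to trace formulas in \cite{J1} are weighted hyperbolic maps which are not Anosov, and we know of none for Anosov flows (see \cite{J3} for a recent account). The necessity of our criterion provides them: the formula fails on every half line for a generic time change of any Anosov flow (Theorem \ref{thm:anosov}).

All our negative statements refer to absolute or smooth summation. We claim nothing about conditional convergence in a particular ordering of the divisor, which behaves differently already for power series \cite[Proposition 2.7]{J1}.

\section{Dirichlet series}

We write $s=\sigma+iy$ and $\js=(1+|s|^2)^{1/2}$. The area measure is $dA$, and $\cS$ and $\cS'$ are the Schwartz space and the tempered distributions on $\CC=\RR^2$. The constants $C$ and $N$ may change from line to line.

\subsection{Logarithmic regions.}

Without absolute convergence we have to replace right half planes by the regions
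$$
\Omega_c=\{\sigma\geq c\log(e+y^2)\}\ ,\qquad c\geq1\ .
$$
Let $\Gamma_c$ be the boundary of $\Omega_c$, oriented upwards. It is at positive distance from $\Omega_{c+1}$. Outside $\Omega_c$ we have $e^\sigma\leq C\js^{2c}$. Fix a smooth real function $\vartheta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
$$
\theta_c(s)=\vartheta\big(\sigma-c\log(e+y^2)\big)\ .
$$
Then $\theta_c=1$ outside $\Omega_c$, $\theta_c=0$ on $\Omega_{c+1}$, and all derivatives of $\theta_c$ are bounded.

\begin{definition}
Let $0<\lambda_1<\lambda_2<\ldots$ be a finite sequence, or one tending to $+\infty$. A non-constant meromorphic function $f$ on $\CC$ is a Dirichlet function with expansion $1+\sum a_ne^{-\lambda_ns}$ if there is $c$ such that, for every $L>0$ and some $C,N$ depending on $L$,
\begin{equation}\label{eqn:exp}
\Big|f(s)-1-\sum_{\lambda_n<L}a_ne^{-\lambda_ns}\Big|\leq C\js^Ne^{-L\sigma}\qquad\text{on }\Omega_c\ .
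\end{equation}
\end{definition}

Every non-constant Dirichlet series $1+\sum a_ne^{-\lambda_ns}$ which converges at some point $s_0$ and extends meromorphically to $\CC$ is a Dirichlet function. Indeed, the sums $A(x)=\sum_{L\leq\lambda_n\leq x}a_ne^{-\lambda_ns_0}$ are bounded, and for $\Re(s-s_0)\geq1$ the tail of the series is $(s-s_0)\int_L^\infty A(x)e^{-x(s-s_0)}dx$.

As in \cite{MP1}, $\bk=(k_n)$ runs over the non-zero sequences of non-negative integers with finite support, $\|\bk\|=\sum k_n$, $\lk=\sum\lambda_nk_n$, and
$$
b_\bk=\frac{(-1)^{\|\bk\|}}{\|\bk\|}\,\frac{\|\bk\|!}{\prod k_n!}\prod a_n^{k_n}\ ,\qquad
V(f)=\sum_\bk\lk\, b_\bk\,\delta_{\lk}\ .
$$
The last sum is locally finite. We denote $u=\log|f|$, $F=f'/f$ and $\mu=\sum n_\rho\delta_\rho$. The functions $u$ and $F$ are locally integrable on $\CC$, and
$$
F=2\partial u\ ,\qquad \db F=\pi\mu\ ,\qquad \Delta u=2\pi\mu\ .
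$$

\begin{lemma}\label{lem:log}
Let $f$ be a Dirichlet function. For $c$ large we have on $\Omega_c$
\begin{equation}\label{eqn:small}
|f-1|+|u|+|F|\leq\js^{-3}e^{-\lambda_1\sigma/2}\ ,
\end{equation}
and, for every $L$ and some $N=N(L)$,
\begin{equation}\label{eqn:F}
F(s)=\sum_{\lk<L}\lk\, b_\bk\,e^{-\lk s}+O(\js^Ne^{-L\sigma})\ .
\end{equation}
If $\kappa$ is a M\"obius map fixing $1$, then $\kappa\circ f$ is a Dirichlet function.
\end{lemma}

\begin{proof}
On $\Omega_c$ we have $\js\leq(1+\sigma)e^{\sigma/2c}$. By (\ref{eqn:exp}) with $L=\lambda_1$, the supremum of $\js^3e^{\lambda_1\sigma/2}|f-1|$ on $\Omega_c$ tends to $0$ as $c\to\infty$. Now substitute (\ref{eqn:exp}) in the Taylor formula at $1$, to an order larger than $L/\lambda_1$, of $\log$ or of $\kappa$. This gives expansions of the type (\ref{eqn:exp}) for $\log f$ and $\kappa\circ f$. Cauchy's inequality allows us to differentiate the estimates for $\log f$, after replacing $c$ by $c+1$.
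\end{proof}

\subsection{Inverse Laplace transform.}

For $\varphi\in C_c^\infty(\RR)$ we always write $\Phi(s)=\int\varphi(t)e^{st}dt$. If $\supp\varphi\subset[t_1,t_2]$, integration by parts gives
\begin{equation}\label{eqn:PW}
|\Phi^{(j)}(s)|\leq C_{j,k}\|\varphi\|_{C^k}\js^{-k}\max(e^{t_1\sigma},e^{t_2\sigma})\qquad(j,k\geq0)\ .
\end{equation}
Let $\cD_\tau$ be the space of test functions supported in $[\tau,\infty)$. By (\ref{eqn:PW}),
\begin{equation}\label{eqn:S}
\theta_c\,e^{-\tau s}\,\Phi\in\cS\qquad\text{for all }\varphi\in\cD_\tau\text{ and all }c\ .
\end{equation}

If $H$ is holomorphic near $\Omega_c$, with polynomial growth on $\Omega_c$, we define a distribution $\cL^{-1}H$ on $\RR$ by
\begin{equation}\label{eqn:Linv}
\la\cL^{-1}H,\varphi\ra=\frac1{2\pi i}\int_{\Gamma_c}H\Phi\,ds=-\frac1\pi\int H\Phi\,\db\theta_c\,dA\ .
\end{equation}
The last expression is the average, with weight $-\vartheta'(x)\,dx$, of the contour integrals over $\Gamma_c+x$, and these are all equal by Cauchy's theorem. Laplace transforms in logarithmic regions are classical (see \cite{Ch}). We prove what we need.

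\begin{lemma}\label{lem:laplace}
\begin{enumerate}
\item If $H=O(\js^Ne^{-L\sigma})$ on $\Omega_c$, with $L\geq0$, then $\cL^{-1}H$ is supported in $[L,\infty)$.
\item For a Dirichlet function, $\cL^{-1}F=V(f)$.
\item If $\cL^{-1}H$ vanishes on $\RR_+^*$, then $H$ is a polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\supp\varphi\subset(-\infty,L]$, then $H\Phi$ decreases rapidly in $\Omega_c$, and we close the contour on the right.

(2) Moving the contour to $i\RR$, Fourier inversion gives $\cL^{-1}(s^ke^{-\lambda s})=\delta_\lambda^{(k)}$ for $\lambda\geq0$. Now use (\ref{eqn:F}) and (1).

(3) By (1), $\cL^{-1}H$ is supported at $0$. Subtracting a polynomial from $H$, we can assume that $\cL^{-1}H=0$. Take $\varphi\neq0$ supported in $[-1,0]$. Then $G=H\Phi$ decreases rapidly in $\Omega_c$, and the translates of $\varphi$ give $\int_{\Gamma_c}G(s)e^{ts}ds=0$ for all real $t$. Since $\frac{1-e^{L(s-x)}}{x-s}=\int_0^Le^{t(s-x)}dt$, we get for every $L>0$, as $x\to+\infty$,
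$$
G(x)=\frac1{2\pi i}\int_{\Gamma_c}\frac{G(s)}{x-s}\,ds=\frac{e^{-Lx}}{2\pi i}\int_{\Gamma_c}\frac{G(s)e^{Ls}}{x-s}\,ds=O(e^{-Lx})\ .
$$
For $C$ large, $z\mapsto z+2c\log(z+2)+C$ maps $\{\Re z\geq0\}$ into $\Omega_c$. Its composition with $G$ is a bounded holomorphic function $g$, and $e^{Lz}g$ is bounded on $\RR_+$. The Phragm\'en-Lindel\"of principle, applied in the two quadrants and then in the half plane, gives $|e^{Lz}g|\leq\sup|g|$ for all $L$. So $g=0$ and $H=0$.
\end{proof}

\subsection{Growth classes.}

For $\tau\geq0$ let
$$
p_\tau(s)=1+e^{-\tau\sigma}\ ,\qquad \cT_\tau=\{U\in\cD'(\CC)\ ;\ U/p_\tau\in\cS'\}\ .
$$
Each derivative of $p_\tau^{\pm1}$ is $O(p_\tau^{\pm1})$, so the following facts are immediate.
\begin{itemize}
\item[(T1)] The space $\cT_\tau$ contains $\cT_0=\cS'$. It is stable under differentiation, conjugation, and multiplication by $\theta_c$.
\item[(T2)] If $e^{\tau s}U\in\cS'$ then $U\in\cT_\tau$. The converse holds if $U$ vanishes on some $\Omega_c$.
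\item[(T3)] If $U\in\cT_\tau$ and $\eta\in C_c^\infty(\CC)$, then $|U*\eta|\leq C\js^Np_\tau$. A measure with total variation at most $C\js^Np_\tau(s)$ on each disk $D(s,1)$ belongs to $\cT_\tau$. For positive measures this bound is also necessary.
\end{itemize}

The next lemma is a weighted form of Nevanlinna's first main theorem.

\begin{lemma}\label{lem:pos}
Let $v\geq0$ be locally integrable, and bounded on some $\Omega_c$. If $\Delta v\leq S$ for a real $S\in\cT_\tau$, then $v\in\cT_\tau$.
\end{lemma}

\begin{proof}
Fix smooth functions $\omega_0,\omega_1\geq0$ with the same integral, supported in $[-2,2]$ and $[\frac12,1]$ respectively, with $\omega_0\geq1$ on $[-1,1]$. Given $s$, choose $4\leq r\leq C\js$ with $D(s+r,1)\subset\Omega_c$. Put $\omega(x)=\omega_0(x-r)-\omega_1(x)$ and
$$
\psi(z)=\int\omega(x)\log^+\frac x\varrho\,dx\ ,\qquad\varrho=|z-s-r|\ .
$$
Then $\psi\geq0$, because $\log^+(x/\varrho)$ is non-decreasing in $x$. Moreover $\psi$ is constant near $\varrho=0$, smooth, and supported in $\{\varrho\leq r+2\}$, with $\|\psi\|_{C^k}\leq C_kr$ and $\Delta\psi=\omega(\varrho)/\varrho$. On its support $\Re z\geq\sigma-2$, so $p_\tau(z)\leq Cp_\tau(s)$. Hence
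$$
\frac1{r+1}\int_{D(s,1)}v\,dA\leq C+\int v\,\Delta\psi\,dA\leq C+\la S,\psi\ra\leq C\js^Np_\tau(s)\ ,
$$
and (T3) applies.
\end{proof}

\subsection{Newton-Cramer sums.}

A \emph{cutoff} is a function $\chi\in C_c^\infty(\CC)$ equal to $1$ near $0$. We write $\chi_R(s)=\chi(s/R)$. The truncated Newton-Cramer sum $\sum\chi_R(\rho)n_\rho e^{\rho t}$ takes the value $\la\mu,\chi_R\Phi\ra$ on a test function $\varphi$.

\begin{definition}\label{def:holds}
The Poisson-Newton formula holds on $[\tau,\infty)$ if, for every cutoff $\chi$ and every $\varphi\in\cD_\tau$,
$$
\lim_{R\to\infty}\sum_\rho\chi(\rho/R)\,n_\rho\,\Phi(\rho)=\sum_\bk\lk\, b_\bk\,\varphi(\lk)\ .
$$
It holds absolutely if moreover $\sum|n_\rho\Phi(\rho)|<\infty$ for all $\varphi\in\cD_\tau$. It holds on $\RR_+^*$ if it holds on $[\tau,\infty)$ for all $\tau>0$.
\end{definition}

In the absolute case the cutoff can be omitted, and we have convergence over the filter of finite sets, as in \cite{MP1}.

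\begin{lemma}\label{lem:BS}
Let $\nu$ be a locally finite signed measure on $\CC$, and $0\leq\tau<\tau'$. Assume that the sequence $\la\nu,\chi_{2^j}\Phi\ra$, $j\geq0$, is bounded for every cutoff $\chi$ and every test function $\varphi$ supported in $[\tau,\tau']$. Then $e^{\tau s}\nu\in\cS'$.
\end{lemma}

\begin{proof}
A smooth function $\psi$ supported in $\{\frac12\leq|s|\leq2\}$ is a difference of two cutoffs. So the continuous bilinear forms $(\psi,\varphi)\mapsto\la\nu,\psi(2^{-j}\cdot)\Phi\ra$ are pointwise bounded on a product of two Fr\'echet spaces. By the Banach-Steinhaus theorem there are $C$ and $k$, independent of $j$, with
$$
|\la\nu,\psi(2^{-j}\cdot)\Phi\ra|\leq C\|\psi\|_{C^k}\|\varphi\|_{C^k}\ .
$$
Take a non-zero test function $\varphi_0\geq0$ supported in $[0,\min(\frac14,\tau'-\tau)]$. Its transform satisfies $\Re\Phi_0>0$ for $|s|\leq2$. The transform of $\varphi(t)=2^j\varphi_0(2^j(t-\tau))$ is $e^{\tau s}\Phi_0(2^{-j}s)$. With this $\varphi$, and $\psi/\Phi_0$ in place of $\psi$, we obtain
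$$
|\la e^{\tau s}\nu,\psi(2^{-j}\cdot)\ra|\leq C\,2^{j(k+1)}\|\psi\|_{C^k}\ .
$$
Summing over a dyadic partition of unity, we bound $\la e^{\tau s}\nu,\eta\ra$ by a Schwartz seminorm of $\eta$.
\end{proof}

\section{Poisson-Newton formula}

In this section $f$ is a Dirichlet function and $c$ is as in Lemma \ref{lem:log}. We put $\theta=\theta_c$ and $\tilde\theta=\theta_{c+2}$. Thus $\theta=1$ near the divisor and near $0$, and $\tilde\theta=1$ near $\supp\theta$.

\subsection{The main theorem.}

In place of the Hadamard factorization we use the Cauchy-Green formula, as is done in local trace formulas for resonances \cite{Sj}.

\begin{lemma}\label{lem:green}
For every test function $\varphi$ and every cutoff $\chi$, as $R\to\infty$,
$$
\la\mu,\chi_R\Phi\ra=\la V(f),\varphi\ra-\frac1\pi\int\theta F\,\Phi\,\db\chi_R\,dA+o(1)\ .
$$
\end{lemma}

\begin{proof}
Since $\db F=\pi\mu$ and $\theta\mu=\mu$,
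$$
\la\mu,\chi_R\Phi\ra=-\frac1\pi\int\chi_RF\Phi\,\db\theta\,dA-\frac1\pi\int\theta F\Phi\,\db\chi_R\,dA\ .
$$
The first term tends to $\la V(f),\varphi\ra$, by (\ref{eqn:Linv}) and Lemma \ref{lem:laplace}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a Dirichlet function and $\tau\geq0$. The following are equivalent:
\begin{enumerate}
\item The Poisson-Newton formula holds on $[\tau,\infty)$.
\item $f'/f\in\cT_\tau$.
\item $\log|f|\in\cT_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=e^{\tau s}\theta F$. Since $(1-\theta)F$ is bounded, (2) means that $U\in\cS'$. By (T1), (3) implies (2).

\medskip

$(2)\Rightarrow(1)$. For $\varphi\in\cD_\tau$, the integral in Lemma \ref{lem:green} is $\la U,\tilde\theta e^{-\tau s}\Phi\,\db\chi_R\ra$. By (\ref{eqn:S}), the function paired with $U$ tends to $0$ in $\cS$.

\medskip

$(1)\Rightarrow(2)$. By Lemma \ref{lem:BS}, the distribution
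$$
S=\db U=\pi e^{\tau s}\mu+e^{\tau s}F\,\db\theta
$$
is tempered. Let $\varphi\in\cD_0$. We apply (1) and Lemma \ref{lem:green} to $\varphi(t-\tau)$, whose transform is $e^{\tau s}\Phi$. This gives
$$
\la S,\chi_R\tilde\theta\Phi\ra=-\int U\Phi\,\db\chi_R\,dA\longrightarrow0\ .
$$
As $\chi_R\tilde\theta\Phi\to\tilde\theta\Phi$ in $\cS$, we get $\la S,\tilde\theta\Phi\ra=0$.

A non-zero differential operator with constant coefficients maps $\cS'$ onto itself \cite{Ho}. Choose $U_0\in\cS'$ with $\db U_0=S$. Then $H=U_0-U$ is an entire function, and it agrees with $U_0$ in the interior of $\Omega_{c+1}$. On $\Omega_{c+2}$ it is the convolution of $U_0$ with a fixed radial mollifier, so it has polynomial growth there. By (\ref{eqn:Linv}), for all $\varphi\in\cD_0$,
$$
\pi\la\cL^{-1}H,\varphi\ra=-\la U_0,\Phi\,\db\tilde\theta\ra=\la S,\tilde\theta\Phi\ra=0\ .
$$
By Lemma \ref{lem:laplace}, $H$ is a polynomial. Hence $U=U_0-H$ is tempered.

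\medskip

$(2)\Rightarrow(3)$. We have $\partial_\sigma u=\Re F$, and $u$ is bounded on $\Omega_c$. So $e^{\tau s}\partial_\sigma(\theta u)\in\cS'$. For $\eta\in C_c^\infty(\CC)$ put $J\eta(s)=\int_0^\infty e^{-\tau x}\eta(s-x)\,dx$. Then $\partial_\sigma(e^{\tau s}J\eta)=e^{\tau s}\eta$, and $\tilde\theta J\eta$ has compact support. Therefore
$$
\la e^{\tau s}\theta u,\eta\ra=-\la e^{\tau s}\partial_\sigma(\theta u),\tilde\theta J\eta\ra\ .
$$
Let $s\in\supp\tilde\theta$ and $x\geq0$. If $\sigma\leq0$ then $|s|\leq|s-x|$, and if $\sigma>0$ then $\js\leq C\la y\ra$. In both cases $\js+x\leq C\la s-x\ra$. So $\eta\mapsto\tilde\theta J\eta$ is continuous for the topology of $\cS$. Thus $e^{\tau s}\theta u\in\cS'$, and $u\in\cT_\tau$.
\end{proof}

\subsection{The structure at $0$.}

Let $m\geq0$ be an integer. If $m\geq1$ we assume that $0$ is not in the divisor, which can be arranged by a translation in $s$. The \emph{full Poisson-Newton formula of order $m$} says that, for every cutoff $\chi$, we have in $\cD'(\RR)$
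\begin{equation}\label{eqn:full}
\lim_{R\to\infty}\sum_\rho\chi_R(\rho)n_\rho\Big(e^{\rho t}\unit_{\RR_+}+\sum_{k<m}\frac{\delta_0^{(k)}}{\rho^{k+1}}\Big)
=V(f)-\sum_{k<m}\frac{F^{(k)}(0)}{k!}\,\delta_0^{(k)}\ .
\end{equation}

\begin{theorem}\label{thm:full}
\begin{enumerate}
\item Assume that $0$ is not in the divisor. Then (\ref{eqn:full}) holds for some $m$ if and only if $\log|f|$ is tempered. In that case it holds for all large $m$.
\item If $\int_{|s|<R}\big|\log|f|\big|\,dA=o(R^{m+3})$, then (\ref{eqn:full}) holds for this $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula (\ref{eqn:full}) implies the formula on $[0,\infty)$, so the necessity in (1) follows from Theorem \ref{thm:main}.

For $\varphi\in C_c^\infty(\RR)$ put
$$
\Psi(s)=\int_0^\infty\varphi(t)e^{st}dt+\sum_{k<m}\frac{(-1)^k\varphi^{(k)}(0)}{s^{k+1}}
=\frac1{(-s)^m}\int_0^\infty\varphi^{(m)}(t)e^{st}dt\ .
$$
Further integrations by parts show that $\Psi^{(j)}=O(|s|^{-m-1-j})$ for $s\in\supp\theta$, $|s|\geq1$, because $e^\sigma$ is polynomially bounded there. The Cauchy-Green formula gives
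$$
\sum_\rho\chi_R(\rho)n_\rho\Psi(\rho)+\sum_{k<m}\frac{F^{(k)}(0)}{k!}(-1)^k\varphi^{(k)}(0)
=-\frac1\pi\int F\Psi\,(\chi_R\db\theta+\theta\,\db\chi_R)\,dA\ ,
$$
where the second sum is the residue at the pole of $\Psi$.

The term with $\db\theta$ tends to $-\frac1\pi\int F\Psi\,\db\theta\,dA$. We claim that this equals $\la V(f),\varphi\ra$. If $\supp\varphi\subset\RR_+^*$, then $\Psi=\Phi$ and Lemma \ref{lem:laplace} applies. If $\supp\varphi\subset(-\infty,\lambda_1/2)$, then $F\Psi=O(\js^{-3})$ on $\Omega_c$ by (\ref{eqn:small}), and both quantities vanish. A partition of unity proves the claim.

It remains to see that $I_R=\int F\theta\Psi\,\db\chi_R\,dA\to0$. If $u$ is tempered, so is $F$, and $I_R=O(R^{N-m-2})$ with $N$ independent of $m$. This proves (1). For (2), write $F=2\partial u$ and integrate by parts. The function $u$ is bounded on $\supp\partial\theta$, and this set meets $\{|s|<CR\}$ in area $O(R)$. So
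$$
|I_R|\leq CR^{-m-3}\int_{|s|<CR}|u|\,dA+CR^{-m-1}\longrightarrow0\ .\qedhere
$$
\end{proof}

If $f$ has finite order, then (2) applies for $m$ large and the series in (\ref{eqn:full}) converges absolutely. Moving to the right side the terms with $\sum|n_\rho||\rho|^{-k-1}<\infty$, we recover the main theorem of \cite{MP1}, with the origin as base point.

\subsection{Absolute convergence.}

Let $f^\#=|f'|/(1+|f|^2)$ be the spherical derivative. For $\alpha\in\widehat\CC$, let $\mu_\alpha$ be the counting measure of the solutions of $f=\alpha$, with multiplicity, and put
$$
v_\infty=\tfrac12\log(1+|f|^2)\ ,\qquad v_\alpha=v_\infty+\log\frac{(1+|\alpha|^2)^{1/2}}{|f-\alpha|}\quad(\alpha\in\CC)\ .
$$
So $e^{-v_\alpha}$ is the chordal distance from $f$ to $\alpha$, and $v_\alpha\geq0$. If $\alpha\neq1$, then $v_\alpha$ is bounded on some logarithmic region. We have
\begin{equation}\label{eqn:AS}
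\Delta v_\alpha=2(f^\#)^2-2\pi\mu_\alpha\ ,\qquad u=v_\infty-v_0\ .
\end{equation}

\begin{theorem}\label{thm:abs}
Let $f$ be a Dirichlet function and $\tau\geq0$. The Poisson-Newton formula holds absolutely on $[\tau,\infty)$ if and only if $(f^\#)^2\in\cT_\tau$, that is, if and only if for some $N$
$$
\int_\CC\frac{f^\#(s)^2}{\js^N(1+e^{-\tau\sigma})}\,dA<\infty\ .
$$
In particular, it holds absolutely on $[0,\infty)$ if and only if $f$ has finite order.
\end{theorem}

\begin{proof}
Suppose that $(f^\#)^2\in\cT_\tau$. By (\ref{eqn:AS}) and Lemma \ref{lem:pos}, $v_0$ and $v_\infty$ are in $\cT_\tau$. Hence so are $u$ and $|\mu|=\mu_0+\mu_\infty$. The formula holds by Theorem \ref{thm:main}. It holds absolutely by (T3), since $p_\tau\Phi$ decreases rapidly outside $\Omega_c$ when $\varphi\in\cD_\tau$.

Conversely, suppose that the formula holds absolutely. Then $u\in\cT_\tau$ by Theorem \ref{thm:main}, and $|\mu|\in\cT_\tau$ by Lemma \ref{lem:BS}. Let $\eta$ be a radial mollifier. The function $k=\log|s|-\eta*\log|s|$ is integrable with compact support, and $u=u*\eta+k*\mu$. By (T3), $|u|\in\cT_\tau$. Since $0\leq v_\infty\leq|u|+1$ and $\mu_\infty\leq|\mu|$, (\ref{eqn:AS}) gives $(f^\#)^2\in\cT_\tau$.

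For $\tau=0$, the condition says that the Ahlfors-Shimizu characteristic of $f$ has polynomial growth.
\end{proof}

\begin{corollary}\label{cor:entire}
For an entire Dirichlet function $f$, the Poisson-Newton formula holds on $[\tau,\infty)$ if and only if, for some $C$ and $N$,
\begin{equation}\label{eqn:entire}
\log|f(s)|\leq C\js^N(1+e^{-\tau\sigma})\qquad(s\in\CC)\ .
\end{equation}
In that case it holds absolutely.
\end{corollary}

\begin{proof}
If the formula holds, then $u\in\cT_\tau$. As $u$ is subharmonic, $u\leq u*\eta$ for a radial mollifier $\eta\geq0$, and (T3) gives (\ref{eqn:entire}). Conversely, (\ref{eqn:entire}) implies $v_\infty\in\cT_\tau$, so $(f^\#)^2=\frac12\Delta v_\infty\in\cT_\tau$.
\end{proof}

\section{Dependence on the values}

\subsection{Exceptional values.}

Let $f$ be any Dirichlet function. For distinct $\alpha,\beta\in\widehat\CC-\{1\}$ put
$$
f_{\alpha,\beta}=\frac{f-\alpha}{1-\alpha}\cdot\frac{1-\beta}{f-\beta}\ ,
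$$
omitting a factor if the corresponding value is $\infty$. This is a Dirichlet function with divisor $\mu_\alpha-\mu_\beta$, and $f_{0,\infty}=f$. We have
\begin{equation}\label{eqn:vab}
\log|f_{\alpha,\beta}|=v_\beta-v_\alpha+\text{constant}\ .
\end{equation}
Since $b_\bk$ is homogeneous of degree $\|\bk\|$ in the $(a_n)$,
$$
V(f_{\alpha,\beta})=\sum_\bk\lk\, b_\bk\left((1-\alpha)^{-\|\bk\|}-(1-\beta)^{-\|\bk\|}\right)\delta_{\lk}\ .
$$
The \emph{exceptional set} of $f$ is
$$
E(f)=\{\alpha\in\widehat\CC-\{1\}\ ;\ v_\alpha\notin\cS'\}\ .
$$
Recall that a subset of $\widehat\CC$ is \emph{polar} if some subharmonic function on $\CC$, not identically $-\infty$, equals $-\infty$ at all its finite points.

\begin{theorem}\label{thm:values}
Let $f$ be any Dirichlet function.
\begin{enumerate}
\item The set $E(f)$ is a polar $G_\delta$ set.
\item The Poisson-Newton formula for $f_{\alpha,\beta}$ holds on $[0,\infty)$ if neither $\alpha$ nor $\beta$ is in $E(f)$. It fails if exactly one of them is.
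\item For all $\alpha\neq\beta$ outside a polar set, and every cutoff $\chi$, we have in $\cD'(\RR)$
$$
\lim_{R\to\infty}\Big(\sum_{f(\rho)=\alpha}\chi_R(\rho)e^{\rho t}-\sum_{f(\rho)=\beta}\chi_R(\rho)e^{\rho t}\Big)\unit_{\RR_+}=V(f_{\alpha,\beta})\ .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
For $N\geq3$ let $P_N(\alpha)=\int v_\alpha\js^{-N}dA$. By Fatou's lemma $P_N$ is lower semicontinuous. By (T3), $E(f)=\bigcap_N\{P_N=\infty\}-\{1\}$, so $E(f)$ is a $G_\delta$ set.

The measure $\js^{-3}dA$ has mass $2\pi$, and the spherical mean of $v_\alpha(s)$ over $\alpha$ is a finite constant. By Fubini's theorem, $P_3$ is finite almost everywhere. The function $\pi\log(1+|\alpha|^2)-P_3(\alpha)$ is an integral of subharmonic functions of $\alpha$, locally uniformly bounded above, so it is subharmonic. Hence $\{P_3=\infty\}$ is polar, and (1) follows.

Part (2) follows from (\ref{eqn:vab}) and Theorem \ref{thm:main}. If $P_3(\alpha)$ and $P_3(\beta)$ are finite, then $\int_{|s|<R}(v_\alpha+v_\beta)\,dA=o(R^3)$ by dominated convergence. So (3) is Theorem \ref{thm:full} with $m=0$.
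\end{proof}

The functions $f$ and $f_{\alpha,\beta}$ have the same Nevanlinna characteristic up to a bounded term. So the full formula holds for meromorphic series of arbitrarily fast growth.

\subsection{Converse theorem.}

Let $\ell(w)=\log^+(1/|w|)$. By a \emph{left square} we mean a closed unit square with vertices in $\ZZ+i\ZZ$, contained in $\{\sigma\leq0\}$. The following result is proved in the Appendix.

\begin{proposition}\label{prop:approx}
For each left square $Q$, let $\nu_Q$ be a probability measure on $\CC$ with a bounded density of compact support. There is a non-constant entire function $f$, equal to $1+\sum_{n\geq2}a_nn^{-s}$ for $\sigma\geq0$ with $\sum|a_n|\leq3$, such that
$$
\Big|\int_Q\ell(f-\alpha)\,dA-\ell*\nu_Q(\alpha)\Big|\leq2\qquad\text{for all }Q\text{ and all }\alpha\in\CC\ .
$$
\end{proposition}

We also need standard facts on capacity (see \cite[Chapter 2]{AH}). Let $G_1,G_2$ be the Bessel kernels in the plane. They are positive and integrable, and $2\pi G_2-\ell$ is bounded. The capacity
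$$
\capa K=\inf\{\|h\|_2^2\ ;\ h\geq0,\ G_1*h\geq1\text{ on }K\}
$$
is outer regular and vanishes on polar sets. If $\capa E=0$, then $G_1*h=\infty$ on $E$ for some $h\geq0$ in $L^2$. A compact set $K$ carries a positive measure $\omega$ of mass $\capa K$, its capacitary measure, such that $G_2*\omega\geq1$ almost everywhere on $K$, and $G_2*\omega$ is bounded on $\CC$ by an absolute constant.

\begin{lemma}\label{lem:cover}
Let $E\subset\CC$ be polar and $\epsilon_1,\epsilon_2,\ldots>0$. There are compact sets $K_j$ with $\capa K_j<\epsilon_j$ such that each point of $E$ lies in infinitely many of them.
\end{lemma}

\begin{proof}
Take $h$ as above. Using differences of the truncations $\min(h,M)\unit_{D(0,M)}$, write $h=\sum_{j\geq0}h_j$, where the $h_j\geq0$ are bounded with compact support and $4^j\|h_j\|_2^2<\epsilon_j$ for $j\geq1$. Each $G_1*h_j$ is continuous and tends to $0$ at infinity. The sets $K_j=\{G_1*h_j\geq2^{-j}\}$ have the required properties, since $\sum G_1*h_j=\infty$ on $E$.
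\end{proof}

\begin{theorem}\label{thm:inverse}
Let $E\subset\widehat\CC-\{1\}$ be a polar $G_\delta$ set. There is an ordinary Dirichlet series $f$, absolutely convergent in a half plane and meromorphic on $\CC$, with $E(f)=E$.

Moreover, if $\alpha\in E$ and $\beta\notin E\cup\{1\}$, the Newton-Cramer sums of $f_{\alpha,\beta}$ diverge on every interval $[\tau,\tau']\subset\RR_+$: they are unbounded for some cutoff and some test function supported in that interval.
\end{theorem}

\begin{proof}
If $E$ is empty, take $f=1+2^{-s}$, for which every $v_\alpha$ is tempered. Otherwise we construct $f$ such that
\begin{equation}\label{eqn:goal}
v_\alpha\in\cS'\ \text{ for }\alpha\notin E\cup\{1\}\ ,\qquad v_\alpha\notin\bigcup_\tau\cT_\tau\ \text{ for }\alpha\in E\ .
\end{equation}
This also gives the last assertion. Indeed, if the sums were all bounded, Lemma \ref{lem:BS} would give $\Delta v_\alpha=\Delta v_\beta-2\pi(\mu_\alpha-\mu_\beta)\in\cT_\tau$, and then $v_\alpha\in\cT_\tau$ by Lemma \ref{lem:pos}.

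A M\"obius map fixing $1$ preserves the class of series in the statement, and is bi-Lipschitz for the chordal distance. So we can assume that $\infty\in E$. Write $E\cap\CC=\bigcap_{n\geq1}O_n$, with $O_n$ open and decreasing. Split the positive integers into infinite sets $J_1,J_2,\ldots$ Let $\nu_0$ be the area measure on a unit square.

Fix $n$. Lemma \ref{lem:cover} gives compact sets $K_j$, $j\in J_n$, with $\capa K_j<j^{-n}$, which cover each point of $E\cap\CC$ infinitely often. This remains true if we keep only the points of $K_j$ at distance at least $2/j$ from $\CC-O_n$. Choose $0<\epsilon\leq1/(2j)$ so that the closed $\epsilon$-neighborhood of $K_j$ has capacity at most $j^{-n}$. Let $\omega_j$ be its capacitary measure, mollified at scale $\epsilon$, and let $\nu_j$ be $j^n\omega_j$ plus the multiple of $\nu_0$ that makes the total mass $1$. Then, with an absolute constant $C$,
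\begin{equation}\label{eqn:nu}
\begin{gathered}
\ell*\nu_j\leq Cj^n\ \text{ on }\CC\ ,\qquad \ell*\nu_j\geq j^n-C\ \text{ on }K_j\ ,\\
\ell*\nu_j\leq\log j+C\ \text{ outside }O_n\ .
\end{gathered}
\end{equation}

Let $Q_j=[-1,0]+i[j,j+1]$. We apply Proposition \ref{prop:approx} with the following measures. For $j\geq1$ we attach $\nu_j$ to $Q_j$, and the uniform probability on $D(\exp(e^j),e^{-3})$ to $Q_{-j}$. To the other left squares we attach $\nu_0$. Note that $v_\alpha-\ell(f-\alpha)$ is bounded for each $\alpha\in\CC$.

Let $\alpha\in E\cap\CC$. For each $n$ we have $\int_{Q_j}\ell(f-\alpha)\,dA\geq j^n-C$ for infinitely many $j$. Since $p_\tau$ is bounded on $\bigcup Q_j$, (T3) shows that $v_\alpha\notin\cT_\tau$.

Let $\alpha=\infty$. We have $\int_{Q_{-j}}\ell(f-\exp(e^j))\,dA\geq1$, so $|f|\geq\exp(e^j)-1$ somewhere on $Q_{-j}$. As $v_\infty$ is subharmonic, (T3) shows that $v_\infty\notin\cT_\tau$.

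Let $\alpha\notin E\cup\{1\}$, say $\alpha\notin O_{n_0}$. By (\ref{eqn:nu}), $\ell*\nu_j(\alpha)\leq Cj^{n_0}$ for all $j$. So the integrals of $v_\alpha$ over left squares grow at most polynomially. In $\{\sigma>0\}$, the function $\log\frac{4+|\alpha|}{|f-\alpha|}$ is non-negative and superharmonic. Take $x>0$ with $f(x)\neq\alpha$. The area mean value inequality in the variable $\frac{s-x}{s+x}$ gives $\int_{\sigma>0}\ell(f-\alpha)\js^{-4}dA<\infty$. Hence $v_\alpha\in\cS'$, and (\ref{eqn:goal}) is proved.
\end{proof}

\section{Applications.}

\subsection{Entire series of infinite order.}

Suppose that the series $f$ converges absolutely on all of $\CC$. Its Ritt order is
$$
\varrho=\limsup_{\sigma\to-\infty}\frac1{|\sigma|}\log^+\log^+\sup_y|f(\sigma+iy)|\ .
$$
By Corollary \ref{cor:entire}, the Poisson-Newton formula holds absolutely on $[\tau,\infty)$ for every $\tau>\varrho$. For $0<\varrho<\infty$, the series $\exp(e^{-\varrho s})$ shows that no $\tau<\varrho$ can be allowed.

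In the case of Newton formulas, $f(s)=h(e^{-s})$ with $h$ entire and $h(0)=1$. By periodicity, the formula holds on $[\tau,\infty)$ if and only if $\log\max_{|z|=r}|h|=O(r^\tau\log^Nr)$ for some $N$. So it holds on $\RR_+^*$ exactly when $h$ has order zero. An example is
$$
f(s)=\prod_{n\geq1}\left(1-e^{-s-(\log n)^2}\right)\ ,
$$
which has at least $e^{\sqrt R}-1$ zeros in $\{|s|\leq R\}$, and therefore has infinite order.

\subsection{Trace formula for Anosov flows.}

Let $X$ generate a $C^\infty$ Anosov flow $\phi^t$ on a closed Riemannian manifold $M$ of dimension at least $3$. For a primitive closed orbit $\gamma$, let $T_\gamma$ be its period and $P_\gamma$ its linearized Poincar\'e map. We use the following standard facts (see \cite{Bo,BW,FH}).
\begin{itemize}
\item There are infinitely many primitive closed orbits, and at most $Ce^{CT}$ of period at most $T$. For $m\geq1$, $C^{-1}\leq|\det(I-P_\gamma^m)|\leq Ce^{CmT_\gamma}$.
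\item (Expansivity.) For each $\epsilon>0$ there is $\delta(\epsilon)>0$ with the following property. If $h$ is continuous, $h(0)=0$, and $\dist(\phi^tx,\phi^{h(t)}x')\leq\delta(\epsilon)$ for all $t\in\RR$, then $x'=\phi^{t_0}x$ with $|t_0|\leq\epsilon$.
\item For $r$ in the Baire space $\cR=C^\infty(M,\RR_+^*)$, the time change $X/r$ is Anosov. It has the same closed orbits and Poincar\'e maps, and its periods are $T_\gamma(r)=\int_\gamma r\,dt$.
\end{itemize}
The dynamical determinant of $X/r$ is
$$
d_r(s)=\exp\Big(-\sum_\gamma\sum_{m\geq1}c_{\gamma,m}\,e^{-smT_\gamma(r)}\Big)\ ,\qquad c_{\gamma,m}=\frac1{m\,|\det(I-P_\gamma^m)|}\ .
$$
This Dirichlet series converges absolutely in a half plane. It extends to an entire function whose zeros are the Ruelle resonances \cite{GLP,DZ,DG}. Its Poisson-Newton formula is the conjectured trace formula
\begin{equation}\label{eqn:trace}
\sum_{\rho\ \text{resonance}}e^{\rho t}=\sum_\gamma\sum_{m\geq1}\frac{T_\gamma(r)}{|\det(I-P_\gamma^m)|}\,\delta_{mT_\gamma(r)}\ .
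\end{equation}
By Corollary \ref{cor:entire}, it holds on $\RR_+^*$ if and only if $d_r$ satisfies (\ref{eqn:entire}) for every $\tau>0$. We show that no bound at all is satisfied generically. We first recall why closed orbits are exponentially separated.

\begin{lemma}\label{lem:sep}
There is $A>0$ such that, for $T$ large, distinct primitive closed orbits of periods at most $T$ are at distance at least $e^{-AT}$.
\end{lemma}

\begin{proof}
The map $\phi^t$ is $e^{A_0|t|}$-Lipschitz for some $A_0$. Fix $\epsilon$ with $\epsilon\|X\|_\infty\leq\delta(1)/2$. Let $x,x'$ have periods $l,l'\leq T$, and assume that
$$
2e^{2A_0T}\dist(x,x')\leq\min(\delta(1),\delta(\epsilon))\ .
$$
We have $\dist(x',\phi^lx')\leq2e^{A_0T}\dist(x,x')$. By $l'$-periodicity, $\dist(\phi^tx',\phi^t\phi^lx')\leq\delta(\epsilon)$ for all $t$. So $\phi^{l-t_0}x'=x'$ with $|t_0|\leq\epsilon$. Put $h(t)=t(l-t_0)/l$. The curves $\phi^tx$ and $\phi^{h(t)}x'$ are $l$-periodic, and on $[0,l]$ their distance is at most $e^{A_0T}\dist(x,x')+\epsilon\|X\|_\infty\leq\delta(1)$. Hence $x$ and $x'$ lie on the same orbit.
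\end{proof}

\begin{proposition}\label{prop:baire}
For any continuous $B:\CC\to\RR_+$, the set $\cR_B$ of those $r\in\cR$ with $|d_r|\leq B$ on $\CC$ is closed and has empty interior.
\end{proposition}

\begin{proof}
If $r_j\in\cR_B$ and $r_j\to r$, then $d_{r_j}\to d_r$ in a right half plane by dominated convergence, and then on $\CC$ by Vitali's theorem. So $\cR_B$ is closed.

Suppose that it has an interior point. After a time change we can assume that this point is $r=1$. Then, for some $k$, $\cR_B$ contains all smooth $r$ close to $1$ in the $C^k$ norm. Fix $\sigma_0>0$ with $\sum c_{\gamma,m}e^{-\sigma_0mT_\gamma}<\infty$.

Let $\gamma_0$ be a primitive closed orbit of large period $T$, and $x\in\gamma_0$. Take a smooth function $0\leq\psi\leq1$, supported in the ball of center $x$ and radius $e^{-AT}/2$, equal to $1$ on the ball of radius $e^{-AT}/4$, with $\|\psi\|_{C^k}\leq Ce^{kAT}$. Put
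$$
r=1+e^{-(k+1)AT}\psi\ .
$$
Then $r\in\cR_B$ for $T$ large. No period decreases, and $T_{\gamma_0}(r)-T\geq C^{-1}e^{-(k+2)AT}$. By Lemma \ref{lem:sep}, the primitive periods smaller than $T$ do not change. Consider, for $\sigma\geq\sigma_0$,
$$
g(s)=\log\frac{d_r(s)}{d_1(s)}=\sum_{\gamma,m}c_{\gamma,m}\left(e^{-smT_\gamma}-e^{-smT_\gamma(r)}\right)\ .
$$
Only orbits with $T_\gamma\geq T$ contribute, so $|g(s)|\leq Ce^{-(\sigma-\sigma_0)T}$. At $s=\sigma_0$ all terms are non-negative, and the term $(\gamma_0,1)$ is at least $e^{-CT}$. Therefore the entire function $D=d_r-d_1=d_1(e^g-1)$ satisfies
$$
|D|\leq2B\ \text{ on }\CC\ ,\qquad|D(s)|\leq Ce^{-(\sigma-\sigma_0)T}\ \text{ for }\sigma\geq\sigma_0\ ,\qquad|D(\sigma_0)|\geq e^{-A'T}\ ,
$$
with $C$ and $A'>0$ independent of $T$.

Fix $R>\sigma_0+2A'$, and apply Hadamard's three circles theorem with center $2R$ and radii $R,2R,4R$. The first disk lies in $\{\sigma\geq R\}$ and the second contains $\sigma_0$. So
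$$
e^{-2A'T}\leq Ce^{-(R-\sigma_0)T}\max_{|s-2R|=4R}2B(s)\ .
$$
This is false for $T$ large.
\end{proof}

\begin{theorem}\label{thm:anosov}
Let $X$ generate any $C^\infty$ Anosov flow. For $r$ in a dense $G_\delta$ subset of $\cR$, the determinant of $X/r$ has infinite order, and the trace formula (\ref{eqn:trace}) holds on no half line $[\tau,\infty)$, in the sense of Definition \ref{def:holds}. In particular, it does not hold as an unconditionally convergent series in $\cD'(\RR_+^*)$.
\end{theorem}

\begin{proof}
If $d_r$ has finite order, or if the formula holds on some half line, then (\ref{eqn:entire}) holds for some $\tau$. So $r\in\cR_{B_N}$ for some integer $N$, where $\log B_N=N\js^N(1+e^{-N\sigma})$. Now apply Proposition \ref{prop:baire} and Baire's theorem.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:approx}. For a Dirichlet polynomial $P=\sum_{n\geq2}c_nn^{-s}$ write $\|P\|=\sum|c_n|$. Rectangles are compact, with sides parallel to the axes. The first lemma is a Runge theorem, proved by the duality method familiar from universality theorems \cite{Ba}.

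\begin{lemma}\label{lem:runge}
Let $K$ be a finite union of disjoint rectangles. Let $g$ be given on each of them by an entire function, which is $0$ if the rectangle meets $\{\sigma\geq0\}$. Then there are Dirichlet polynomials $P_j$ with $\|P_j\|\to0$ and $P_j\to g$ uniformly on $K$.
\end{lemma}

\begin{proof}
Otherwise $g$ is not in the closure of $\{\|P\|\leq\epsilon\}$ in $C(K)$, for some $\epsilon>0$. By the Hahn-Banach theorem there is a complex measure $\nu$ on $K$ with $\int g\,d\nu\neq0$, such that $M(x)=\int x^{-s}d\nu(s)$ is bounded on the integers $x\geq2$. For $q$ large, the derivative $M^{(q)}$ is bounded on $[1,\infty)$. By Lagrange interpolation at $q$ consecutive integers, $M$ is bounded on $[1,\infty)$. So $\int_1^\infty M(x)x^{z-1}dx$ is holomorphic for $\Re z<0$. It equals $\int\frac{d\nu(s)}{s-z}$ when $\Re z$ is very negative, hence on the connected set $\{\Re z<0\}-K$. Multiply by $g(z)$ and integrate around one rectangle $K_0\subset\{\sigma<0\}$. We get $\int_{K_0}g\,d\nu=0$. So $\int g\,d\nu=0$, a contradiction.
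\end{proof}

This gives no control between the rectangles. We regain it by a small random perturbation, following the energy argument of R. Kaufman \cite{K}.

\begin{lemma}\label{lem:random}
Let $B$ be a rectangle and $\delta,\epsilon>0$. There is $\eta>0$ with the following property. For every measurable $h:B\to\CC$ there is a set of $\zeta\in D(0,\delta)$, of relative area at least $2/3$, for which
$$
\int_Y\ell(h+\zeta2^{-s}-\alpha)\,dA\leq\epsilon
$$
for all $\alpha\in\CC$ and all $Y\subset B$ of area at most $\eta$.
\end{lemma}

\begin{proof}
Put $h_\zeta=h+\zeta2^{-s}$ and $I(\zeta)=\iint_{B\times B}|h_\zeta(s)-h_\zeta(s')|^{-1}$. The mean of $I$ over $D(0,\delta)$ is at most
$$
C_0=\frac2\delta\iint_{B\times B}|2^{-s}-2^{-s'}|^{-1}<\infty\ ,
$$
which does not depend on $h$. So $I\leq3C_0$ on two thirds of the disk. For such $\zeta$, the set $\{|h_\zeta-\alpha|<x\}$ has area at most $(6C_0x)^{1/2}$. Thus the integral in the statement is at most $\int_0^1\min(\eta,(6C_0x)^{1/2})\frac{dx}x$, and this tends to $0$ with $\eta$.
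\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For $Y\subset\CC$ put
$$
d_Y(g,h)=\sup_{\alpha\in\CC}\int_Y|\ell(g-\alpha)-\ell(h-\alpha)|\,dA\ .
$$
We start with two observations.

(a) If holomorphic functions $h_j$ converge uniformly near a rectangle $Y$ to a non-constant $h$, then $d_Y(h_j,h)\to0$. Indeed, only bounded $\alpha$ matter. If $\alpha_j\to\alpha$, then both $\log|h_j-\alpha_j|$ and $\log|h-\alpha_j|$ tend to $\log|h-\alpha|$ in $L^1(Y)$, as one sees by factoring out the zeros.

(b) Each left square $Q$ can be cut into finitely many squares, with a non-constant complex affine function $g$ on each, so that $|\int_Q\ell(g-\alpha)\,dA-\ell*\nu_Q(\alpha)|\leq1$ for all $\alpha$. To see this, approximate $\nu_Q$ in $L^2$ by a probability density that is uniform on each of finitely many squares $S_i$, with masses $k_i/q^2$. Cut $Q$ into $q^2$ equal squares and map $k_i$ of them onto $S_i$. The estimate follows from $\ell\in L^2$.

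Let $B_k=[-k,0]+i[-k,k]$ and $f_0=1+2\cdot2^{-s}$. We construct finite series $f_k$, with constant term $1$, such that
$$
\|f_k-f_{k-1}\|\leq2^{-k}\ ,\qquad|f_k-f_{k-1}|\leq2^{-k}\ \text{ on }B_{k-1}\ ,
$$
and
\begin{equation}\label{eqn:ind}
\sup_\alpha\Big|\int_Q\ell(f_k-\alpha)\,dA-\ell*\nu_Q(\alpha)\Big|<2\qquad\text{for all left squares }Q\subset B_k\ .
\end{equation}
The coefficient of $2^{-s}$ always has modulus at least $1$. So the $f_k$ are non-constant, and they converge locally uniformly on $\CC$ to a non-constant function $f$. By (a), $f$ has the required properties.

Suppose that $f_{k-1}$ is given. Define $g$ almost everywhere on $B_k$, as $f_{k-1}$ on $B_{k-1}$ and by (b) on the remaining left squares. Then $g$ satisfies (\ref{eqn:ind}), with $2-4\epsilon$ in place of $2$, for some $\epsilon>0$. Write $g_\zeta=g+\zeta2^{-s}$. By (a) there is $0<\delta\leq4^{-k}$ such that, for $|\zeta|\leq\delta$, $g_\zeta$ is non-constant on each piece and $d_{B_k}(g_\zeta,g)\leq\epsilon$. Let $\eta$ be given by Lemma \ref{lem:random} for $B_k$, $\delta$ and $\epsilon$.

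Shrink the small squares slightly, so that their union $K$ with $B_{k-1}$ misses an area at most $\eta$ of $B_k$. Lemma \ref{lem:runge}, applied to slightly larger rectangles, gives Dirichlet polynomials $P_j$ with $\|P_j\|\to0$. They converge uniformly to $0$ near $B_{k-1}$, and to $g-f_{k-1}$ near the shrunken squares.

For each $j$, the conclusion of Lemma \ref{lem:random} holds for both $h=g$ and $h=f_{k-1}+P_j$ on at least one third of $D(0,\delta)$. So some $\zeta$ works for infinitely many $j$. Take such a $j$, large, and put $f_k=f_{k-1}+P_j+\zeta2^{-s}$. The two bounds on $f_k-f_{k-1}$ hold. By (a), $d_K(f_k,g_\zeta)\leq\epsilon$, and by the choice of $\zeta$, $d_{B_k-K}(f_k,g_\zeta)\leq2\epsilon$. Hence $d_{B_k}(f_k,g)\leq4\epsilon$, which gives (\ref{eqn:ind}).
\end{proof}

\end{document}
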